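\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O_{\mathbb H}}
\newcommand{\QQ}{\mathcal Q_{\mathbb H}}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\begin{document}

\title[Rational hyperholomorphic functions]{Rational hyperholomorphic
functions and real denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpay, Shapiro and Volok defined rationality for solutions of the
Cauchy-Fueter equation in three ways (by Cauchy-Kovalevskaya operations on
polynomials, by realizations, and by the Gleason problem) and showed that the
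three classes coincide. We prove this by a cycle of three implications, each a
few lines long. Cramer's rule supplies a real common denominator, and the
fractions with this denominator and with numerators of bounded degree solve the
Gleason problem. No realization theorem is quoted, and no realizations are
added, multiplied or inverted.
\end{abstract}
\maketitle

\section{Introduction}

A matrix-valued function of one complex variable, holomorphic near the origin,
can be recognized as rational in three ways. Its entries are quotients of
polynomials; it has a realization $D+zC(I-zA)^{-1}B$; the iterated backward
shifts of its columns span a finite-dimensional space.

For quaternionic functions in the kernel of the Cauchy-Fueter operator these
conditions have to be reformulated, since point-wise products and inverses
leave the kernel. Alpay, Shapiro and Volok \cite{asv} did this by means of the
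Cauchy-Kovalevskaya product and the Gleason problem (see also the announcement
\cite{assv}). Their main theorem says that the three resulting conditions are
equivalent to each other and to a fourth one on the Taylor coefficients. The
purpose of this note is to give a simpler proof of that theorem.

The proof in \cite{asv} constructs block matrices which realize the inverse,
the product and the sum of given realizations. It obtains the converse by an
induction with Schur complements, and treats the third condition through a
description of the finite-dimensional resolvent-invariant spaces. The shortest
later argument we know is due to Alpay and Levanony \cite[Theorem 2.1]{al}. They
restrict to the hyperplane $x_0=0$, where the Cauchy-Kovalevskaya product is
point-wise, and characterize rational functions by the rationality of the
restriction. For this they quote the realization theorem for rational functions
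of several complex variables, and carry it over to real and then to
quaternionic coefficients. The third condition is not treated there. Thus a
full proof along those lines needs, in addition, a proof of the quoted theorem
and a two-way argument for the third condition.

The idea of the present proof can be seen in one variable. Let $q(0)=1$ and let
$p,q$ have degree at most $d$. Then
\[
\frac pq-p(0)=\frac{p-qp(0)}{q},
\]
and the last numerator is $z$ times a polynomial of degree less than $d$. So the
backward shift keeps the denominator and does not let the degree of the
numerator grow. The same line works with three variables and quaternionic
numerators, provided that $q$ is \emph{real}, and one application of Cramer's
rule shows that it always can be taken real. The third condition then becomes
the link between the other two, and a single cycle
\[
\text{quotients}\ \Longrightarrow\ \text{Gleason problem}\ \Longrightarrow\
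\text{realization}\ \Longrightarrow\ \text{quotients}
\]
proves everything.

What is offered here is this arrangement; its ingredients have well-known
antecedents. We take the restriction to $x_0=0$ from \cite{sommen} and
\cite{al}. In one variable, fractions with a fixed denominator form the
classical state space of realization theory (see \cite{fuhrmann}). The passage
from an invariant space to a realization is the one used in \cite{asv}. Alpay
and Dubi \cite{ad} based a proof of the complex realization theorem on the
Gleason problem; we know that proof only from the account in \cite{al}, and
claim no priority for the complex version of our argument. Finally, an analogue
of Lemma \ref{cramer} in one real variable is proved in \cite[Lemma 4.2]{acs},
by an induction which also uses the real form of a quaternionic matrix.

Section \ref{prelim} recalls the notions needed to state the theorem. Its only
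quoted result is the classical Fueter expansion. Section \ref{rational} contains
the definitions, the proof of their equivalence and some complements.

\section{Quaternions and hyperholomorphic functions}\label{prelim}

\subsection{Fueter series}
We write quaternions as $x=x_0+x_1\mathbf e_1+x_2\mathbf e_2+x_3\mathbf e_3$. An
$\HH$-valued function $f$ is left-hyperholomorphic if
\[
\frac{\partial f}{\partial x_0}
+\sum_{k=1}^3\mathbf e_k\frac{\partial f}{\partial x_k}=0 .
\]
All functions are regarded as germs at the origin, and $\OO$ denotes the space
of left-hyperholomorphic germs. Subspaces and spans are right $\HH$-linear. The
index $k$ always runs over $1,2,3$.

For $\nu\in\mathbb Z_+^3$ put $|\nu|=\nu_1+\nu_2+\nu_3$ and
$\nu!=\nu_1!\nu_2!\nu_3!$, and let $\epsilon_k$ be the $k$-th unit multi-index.
Given quaternions or square matrices $a_1,a_2,a_3$, the symmetrized product
$a^\nu$ is the average of the $|\nu|!/\nu!$ words in which each letter $a_k$
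occurs $\nu_k$ times; the empty word is the identity. Hence, for
$t=(t_1,t_2,t_3)\in\RR^3$,
\begin{equation}\label{multinomial}
\Big(\sum_k t_ka_k\Big)^j=\sum_{|\nu|=j}\frac{|\nu|!}{\nu!}\,t^\nu a^\nu .
\end{equation}
The Fueter polynomials are the symmetrized products $\zeta^\nu$ of the functions
$\zeta_k=x_k-x_0\mathbf e_k$.

\begin{thm}[Fueter expansion; see \cite{bds}]\label{fueter}
The elements of $\OO$ are exactly the sums of the series
$\sum_{j\ge0}\sum_{|\nu|=j}\zeta^\nu f_\nu$ whose coefficients $f_\nu\in\HH$
satisfy $|f_\nu|\le K^{|\nu|+1}$ for some $K>0$ and all $\nu$.
\end{thm}

\subsection{The Cauchy-Kovalevskaya product}\label{ck}
This product is defined by
\begin{equation}\label{product}
\Big(\sum_\nu\zeta^\nu f_\nu\Big)\odot\Big(\sum_\mu\zeta^\mu g_\mu\Big)
=\sum_\eta\zeta^\eta\sum_{\nu+\mu=\eta}f_\nu g_\mu ,
\end{equation}
and extends to matrices by the row-by-column rule. Inverses with respect to it
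are denoted by $F^{-\odot}$.

At the point $x=\sum_kt_k\mathbf e_k$ we have $\zeta^\nu(x)=t^\nu$. The bound in
Theorem \ref{fueter} says exactly that $\sum t^\nu f_\nu$ converges absolutely
near $t=0$, and \eqref{product} is the rule for multiplying such series.
Therefore \emph{restriction to $x_0=0$ is an isomorphism of $(\OO,\odot)$ onto
the ring of $\HH$-valued real-analytic germs at $0\in\RR^3$, with the point-wise
product}. It takes $\zeta_k$ to $t_k$, and the hyperholomorphic polynomials onto
the ring $\HH[t]$ of polynomials in $t_1,t_2,t_3$. In the ring of analytic germs
the real-valued elements are central, and a square matrix is invertible if, and
only if, its value at $0$ is.

\subsection{The Gleason problem}
\begin{defn}
Let $\WW$ be a subspace of $\OO^m$. The Gleason problem for $f\in\OO^m$ is
\emph{solvable in} $\WW$ if
\[
f-f(0)=\sum_k\zeta_k\odot g_k\quad\text{for some }g_1,g_2,g_3\in\WW .
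\]
If this holds for all $f\in\WW$, then $\WW$ is called
\emph{resolvent-invariant}.
\end{defn}

\section{Rational hyperholomorphic functions}\label{rational}

\subsection{Definitions}
The following are the four definitions of \cite[Section 3.1]{asv}. In each of
them $R=\sum_\nu\zeta^\nu R_\nu\in\OO^{m\times n}$, and $A_k,B_k,C,D$ stand for
constant quaternionic matrices of sizes $\ell\times\ell$, $\ell\times n$,
$m\times\ell$, $m\times n$, for some $\ell$.

\begin{defn}\label{d1}
Let $\QQ$ be the smallest subring of $\OO$ which contains the hyperholomorphic
polynomials and contains $r^{-\odot}$ whenever $r\in\QQ$ and $r(0)\ne0$. Call
$R$ rational if $R\in\QQ^{m\times n}$.
\end{defn}

\begin{defn}\label{d2}
Call $R$ rational if it has a realization
\[
R=D+C\odot\Big(I-\sum_k\zeta_kA_k\Big)^{-\odot}\odot\sum_k\zeta_kB_k .
\]
\end{defn}

\begin{defn}\label{d3}
Call $R$ rational if one finite-dimensional resolvent-invariant subspace of
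$\OO^m$ contains solutions of the Gleason problems for all the functions $Rv$,
$v\in\HH^n$.
\end{defn}

\begin{defn}\label{d4}
Call $R$ rational if there are $A_k,B_k,C$ such that
\begin{equation}\label{coefficients}
R_\nu=\frac{(|\nu|-1)!}{\nu!}\sum_{k:\,\nu_k>0}\nu_k\,CA^{\nu-\epsilon_k}B_k
\qquad(\nu\ne0).
\end{equation}
\end{defn}

From now on we identify functions with their restrictions to $x_0=0$, as in
Section \ref{ck}. Thus $\zeta_k$ becomes $t_k$, all products and inverses are
point-wise, and a realization reads
\begin{equation}\label{realization}
R=D+C\Big(I-\sum_kt_kA_k\Big)^{-1}\sum_kt_kB_k .
\end{equation}

\subsection{A preparatory lemma}
Set
\[
\FF=\{\,p/q\ :\ p\in\HH[t],\ q\in\RR[t],\ q(0)=1\,\}.
\]
Since the denominators are central, $\FF$ is a ring, and finitely many of its
elements always have a common denominator.

\begin{lem}\label{cramer}
If $M\in\FF^{\ell\times\ell}$ and $M(0)$ is invertible, then
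$M^{-1}\in\FF^{\ell\times\ell}$.
\end{lem}

\begin{proof}
After clearing denominators we may assume that $M$ is a polynomial. Let $L(t)$
be the real matrix of the map $y\mapsto M(t)y$ on $\HH^\ell=\RR^{4\ell}$. Its
entries are polynomials, and $\det L(0)\ne0$. Each column $y$ of $M^{-1}$ solves
a system $Ly=u$ with constant $u$. By Cramer's rule, $y$ is a column of
polynomials divided by $\det L/\det L(0)$.
\end{proof}

\begin{cor}\label{QF}
$\QQ=\FF$.
\end{cor}

\begin{proof}
The ring $\FF$ contains the polynomials and, by the case $\ell=1$ of the lemma,
is closed under inversion of elements not vanishing at $0$. Hence
$\QQ\subset\FF$. Conversely, each element $pq^{-1}$ of $\FF$ lies in $\QQ$ by the
definition of $\QQ$.
\end{proof}

\subsection{Equivalence of the definitions}

\begin{thm}[Alpay, Shapiro and Volok]\label{main}
Definitions \ref{d1}--\ref{d4} are equivalent.
\end{thm}

\begin{proof}
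\ref{d1} $\Rightarrow$ \ref{d3}. By Corollary \ref{QF}, $R=P/q$ with
$P\in\HH[t]^{m\times n}$, $q\in\RR[t]$ and $q(0)=1$. Choose $d\ge1$ bounding the
total degrees of $P$ and $q$, and consider the finite-dimensional space
\begin{equation}\label{space}
\WW=\{\,p/q\ :\ p\in\HH[t]^m,\ \deg p<d\,\}.
\end{equation}
Let $f=p/q$ with $p\in\HH[t]^m$ and $\deg p\le d$. The polynomial $p-qp(0)$ has
degree at most $d$ and no constant term, so it equals $\sum_kt_kp_k$ with
$\deg p_k<d$. Therefore
\[
f-f(0)=\frac{p-qp(0)}{q}=\sum_kt_k\,\frac{p_k}{q},\qquad\frac{p_k}q\in\WW .
\]
This applies both to every $f\in\WW$ and to every $f=Rv$, as required.

\smallskip
\ref{d3} $\Rightarrow$ \ref{d2}. Let the columns of a matrix function $W$ span
the given space. Solving the Gleason problem for each column of $W$ and of $R$,
we get constant matrices $A_k,B_k$ with
\[
W=W(0)+W\sum_kt_kA_k,\qquad R=R(0)+W\sum_kt_kB_k .
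\]
The first equation gives $W=W(0)(I-\sum_kt_kA_k)^{-1}$. The second is then
\eqref{realization}, with $C=W(0)$ and $D=R(0)$.

\smallskip
\ref{d2} $\Rightarrow$ \ref{d1}. By Lemma \ref{cramer}, every matrix in
\eqref{realization} has its entries in the ring $\FF=\QQ$.

\smallskip
\ref{d2} $\Leftrightarrow$ \ref{d4}. For any $A_k,B_k,C,D$, the geometric series
and \eqref{multinomial} show that near $t=0$ the right-hand side of
\eqref{realization} equals
\[
D+\sum_{\mu}\sum_k\frac{|\mu|!}{\mu!}\,t^{\mu+\epsilon_k}\,CA^\mu B_k .
\]
For $\nu=\mu+\epsilon_k$ we have $|\mu|!/\mu!=\nu_k(|\nu|-1)!/\nu!$. So
\eqref{realization} holds if, and only if, $D=R_0$ and \eqref{coefficients}
holds.
\end{proof}

\subsection{Complements}
The remarks below are not needed for the proof.

\begin{rem}
The space \eqref{space} has a basis of $m\binom{d+2}{3}$ real-valued functions,
namely the standard unit columns multiplied by $t^\nu/q$, $|\nu|<d$. When $p$ is
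real, the $p_k$ can be chosen real. Hence every rational function has a
realization with $\ell=m\binom{d+2}{3}$ in which $C,A_1,A_2,A_3$ are real
matrices.
\end{rem}

\begin{rem}
Once the restriction has been made, the proof uses only that $\HH$ is a
finite-dimensional associative real algebra with identity. It applies to
convergent power series in any finite number of real variables over any such
algebra, for instance a Clifford algebra. One reads ``$r(0)$ invertible'' for
``$r(0)\neq0$'', and ``finitely generated right submodule'' for
``finite-dimensional subspace''. For rational hyperholomorphic functions in such
settings see \cite{acls} and \cite{aps}.
\end{rem}

\begin{rem}
The third condition is described informally in \cite{asv} as backward-shift
invariance, but is stated there, as here, with resolvent-invariant spaces. One
cannot require in addition invariance under the commuting backward shifts
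$\mathcal R_k(t^\nu c)=\frac{\nu_k}{|\nu|}t^{\nu-\epsilon_k}c$ (which annihilate
constants). Indeed, these satisfy $f-f(0)=\sum_kt_k\mathcal R_kf$. So if the
columns of $W$ are a basis of an invariant space, the step
\ref{d3} $\Rightarrow$ \ref{d2} can be run with the commuting matrices defined
by $\mathcal R_kW=WA_k$. Their real forms are simultaneously triangularizable
over $\mathbb C$. The denominator of $R$ given by Lemma \ref{cramer} is then a
product of complex polynomials of degree at most one. This is impossible for the
rational function $1/(1-t_1t_2)$, because $1-t_1t_2$ is irreducible.
\end{rem}

\end{document}
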